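\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\parindent=0pt
\parskip=3pt

\title[A short proof for a 1D wave--Klein--Gordon system]
{A short proof of global existence for a 1D wave--Klein--Gordon system
with null coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Zhao's theorem that the one-dimensional
wave--Klein--Gordon system coupled through \(w_tv_x-w_xv_t\) has global
solutions, with \(|w|+t^{1/2}|v|\lesssim\varepsilon\), for small compactly
supported data. No potential or gauge transformation is used. We show instead
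that the scaling and boost derivatives of \(w\) decay like \((t-|x|)^{-1/2}\),
which makes the quadratic term integrable along timelike rays. The argument
consists of one energy inequality and one pointwise bootstrap, and it needs
smallness only in \(H^5\times H^4\).
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Model problem and main result}

We study the system
\begin{equation}\label{eq:system}
\begin{aligned}
  w_{tt}-w_{xx}&=w_tv_x-w_xv_t,\\
  v_{tt}-v_{xx}+v&=w_tv_x-w_xv_t
\end{aligned}
\end{equation}
for two real functions on \([2,\infty)\times\mathbb R\), with data
\begin{equation}\label{eq:data}
  (w,w_t,v,v_t)|_{t=2}=(w_0,w_1,v_0,v_1).
\end{equation}
The notation \(A\lesssim B\) means \(A\le CB\), where \(C\) depends at most on
the number of derivatives involved.

\begin{theorem}\label{thm:main}
There is an absolute constant \(\varepsilon_0>0\) with the following property.
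If the data are smooth, are supported in \([-1,1]\), and satisfy
\begin{equation}\label{eq:small}
  \|w_0\|_{H^5}+\|v_0\|_{H^5}+\|w_1\|_{H^4}+\|v_1\|_{H^4}
  \le\varepsilon\le\varepsilon_0,
\end{equation}
then \eqref{eq:system}--\eqref{eq:data} has a unique smooth solution on
\([2,\infty)\times\mathbb R\), and
\begin{equation}\label{eq:main}
  |w(t,x)|+t^{1/2}|v(t,x)|\lesssim\varepsilon .
\end{equation}
The solution is supported in \(|x|\le t-1\), and in that region
\begin{equation}\label{eq:extra}
  |tw_t+xw_x|+|xw_t+tw_x|\lesssim\frac{\varepsilon}{(t-|x|)^{1/2}},
  \qquad
  |v|\lesssim\frac{\varepsilon\,(t^2-x^2)^{1/4}}{t}.
\end{equation}
\end{theorem}

\begin{remark}[Comparison with Zhao's theorem]
Global existence and \eqref{eq:main} are due to Zhao
\cite[Theorem~1.1]{Zhao}, who assumes smallness in
\(H^{N+2}\times H^{N+1}\) for an integer \(N\ge6\). That assumption implies
\eqref{eq:small}, so Theorem~\ref{thm:main} contains her theorem for every
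\(N\). She also obtains uniform Sobolev bounds on hyperbolas
\cite[Remark~1.2]{Zhao}. Our proof does not need them, and we recover them
afterwards in Corollary~\ref{cor:sobolev}.
\end{remark}

\subsection{Relevant results}

In three space dimensions, Georgiev \cite{Georgiev} treated
wave--Klein--Gordon systems with antisymmetric null forms. Katayama
\cite{Katayama} allowed more general nonlinearities, including terms in
divergence form. LeFloch and Ma \cite{LeFlochMa} combined energy estimates on
hyperboloids with sharp pointwise estimates. For null forms in two dimensions,
see Dong \cite{Dong} and Stingo \cite{Stingo}. The latter derives the pointwise
bounds from an ordinary differential equation and a transport equation, as we
do here.

In one dimension, Luli, Yang and Yu \cite{LYY} proved global existence for
semilinear wave systems with null forms. Their mechanism is that the
derivatives of a wave decay away from the light cone, although they do not
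decay in time. We rely on the same mechanism. Ma \cite{Ma} treated a
one-dimensional wave--Klein--Gordon model with the source \(v^3\) in the wave
equation.

Integrating the Klein--Gordon equation along rays is an idea of Klainerman
\cite{Klainerman}; see \cite{Delort,LindbladSoffer} for dimension one.
Weighting the field by a power of \(\cosh y\), where \(y\) is the rapidity,
comes from Delort \cite{Delort}. Our bootstrap follows the pattern of that
paper as presented by Kim and Sunagawa \cite{KimSunagawa}: a pointwise
assumption gives a growing energy bound, which then improves the assumption.

The closest work is \cite{Zhao}, which contains the only earlier proof of
\eqref{eq:main} known to us. We take from it the conservation form
\eqref{eq:conservation} of the wave equation and the factor \(1-v^2\) in the
wave energy \eqref{eq:energy}. It also uses integration along characteristics,
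there applied to undifferentiated potentials. Everything we need from
\cite{Zhao} is proved again below.

\subsection{Main difficulties and proof strategy}

Let \(\tau=\sqrt{t^2-x^2}\) and \(s=\log\tau\), and write
\(Df=(f_s,f_y)\). In the variables \((s,y)\) the nonlinearity is
\(Q=w_sv_y-w_yv_s\). For free fields, \(\|Dw\|_\infty\) does not decay and
\(\|v_s\|_\infty\) grows like \(\tau^{1/2}\). Thus \(w_yv_s\) looks like a
long-range term in the Klein--Gordon equation.

In \cite{Zhao} this term is removed by constructing a potential \(\phi\) for
\(w\) and passing to \(e^{\phi/2}v\). One then estimates the coefficients of
the resulting cubic equation, propagates four energies and a uniform bound on
the potentials, and proves the \(t^{-1/2}\) decay by a further argument.

We keep the quadratic term. The point is that \(Dw\) is of size
\(\varepsilon\) only near the light cone. With
\(\rho=\tau^{-1/2}\cosh y\), we propagate the bounds
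\[
  |Dw|\lesssim\varepsilon(t-|x|)^{-1/2}\lesssim\varepsilon\rho,
  \qquad |Dv|+\tau|v|\lesssim\varepsilon\rho^{-1}.
\]
They are used in two ways.

First, put the weight \(\rho\) on the Klein--Gordon energy and no weight on
the wave energy. The two bounds then say exactly that each field drives the
other with a coefficient \(O(\varepsilon)\). A single Gronwall inequality
bounds the total energy by \(C\varepsilon\tau^{2/3}\).

Second, \((t-|x|)^{-1/2}\) is integrable in \(s\) along each ray
\(y=\text{const}\), uniformly in \(y\). So \(Q\) is an integrable error in the
equation for \(v\) along rays, and \(w\) is bounded. The bound on \(Dw\) is in
turn recovered along null lines, where the source carries a factor \(v\) and
hence a factor \(t^{-1/2}\). This step loses one derivative, which we regain
by interpolating with the energy. The sharp decay of \(v\) is part of the
bootstrap norm.

\subsection{Organization of the paper}

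Section~\ref{sec:pre} fixes notation and recalls standard tools.
Section~\ref{sec:system} rewrites the equations. The energy inequality is in
Section~\ref{sec:bootstrap}. Section~\ref{sec:closure} contains the pointwise
estimates and the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Hyperbolic coordinates}

For \(t>|x|\) put
\[
  t=\tau\cosh y,\qquad x=\tau\sinh y,\qquad \tau=e^s,
\]
so that \(t\pm x=e^{s\pm y}\), \(\partial_s=t\partial_t+x\partial_x\) and
\(\partial_y=x\partial_t+t\partial_x\). Then
\begin{equation}\label{eq:conformal}
  \tau^2(\partial_t^2-\partial_x^2)=\partial_s^2-\partial_y^2,\qquad
  \tau^2(w_tv_x-w_xv_t)=w_sv_y-w_yv_s=:Q .
\end{equation}
We use the weights
\[
  c=\cosh y,\qquad d=\tau/c,\qquad \rho=\tau^{-1/2}c .
\]
Since \(t-|x|=e^{s-|y|}\), we have \(t-|x|\le d\le2(t-|x|)\). The region
\(|x|\le t-1\) becomes \(|y|\le s\). There \(d\ge1\), and for each fixed \(y\)
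\begin{equation}\label{eq:integrable}
  \int_{|y|}^\infty d^{-1/2}\,ds\le\int_{|y|}^\infty e^{-(s-|y|)/2}\,ds=2 .
\end{equation}

Unless stated otherwise, norms are taken in \(y\in\mathbb R\) at fixed \(s\).
For every real \(a\), Leibniz' rule gives
\begin{equation}\label{eq:weights}
  |\partial_y^k(c^af)|\lesssim c^a\sum_{l\le k}|\partial_y^lf| .
\end{equation}
Applying this with \(a\) and with \(-a\) shows that \(\|c^af\|_{H^m}\) is
comparable to \(\sum_{j\le m}\|c^a\partial_y^jf\|_2\). In particular,
multiplication by a negative power of \(c\) is bounded on \(H^m\).

\subsection{Calculus inequalities and local theory}

For \(f,g\in C_c^\infty(\mathbb R)\) and \(k+l\le m\), Moser's inequality
\cite[Chapter~13, \S3]{Taylor} states that
\begin{equation}\label{eq:moser}
  \|\partial_y^kf\,\partial_y^lg\|_2
  \lesssim\|f\|_\infty\|g\|_{H^m}+\|g\|_\infty\|f\|_{H^m}.
\end{equation}
The same bound therefore holds for \(\|fg\|_{H^m}\). We also use the
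Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
  \|f_y\|_\infty\lesssim\|f\|_\infty^{3/5}\|f\|_{H^3}^{2/5}.
\end{equation}
To verify it, expand \(f(y+h)-f(y-h)\) by Taylor's formula to get
\(|f_y|\lesssim h^{-1}\|f\|_\infty+h^{3/2}\|f_{yyy}\|_2\), and optimize in
\(h\).

Finally, we recall the classical local theory for a system
\(u_{tt}-u_{xx}=G(t,x,u,u_t,u_x)\), with \(G\) smooth,
\(G(t,x,0,0,0)=0\), and data in \(C_c^\infty\). It follows from Picard
iteration along characteristics and the energy inequality; see
\cite{Hormander} for background.
\begin{itemize}
\item[(L1)] A smooth solution exists on a maximal strip
\([t_0,T)\times\mathbb R\). It is unique in each domain of dependence, and its
support spreads with speed at most one. If \(T<\infty\), then
\(|u|+|u_t|+|u_x|\) is unbounded on the strip.
\item[(L2)] Let \(k\ge2\). If the data \eqref{eq:data} have sufficiently small
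norm \(\varepsilon\) in \(H^k\times H^{k-1}\), then the solution of
\eqref{eq:system} exists for \(2\le t\le3\). On that interval its derivatives
of order at most \(k\) are \(O(\varepsilon)\) in \(L^2(\mathbb R_x)\).
\end{itemize}

\section{The coupled system in hyperbolic coordinates}\label{sec:system}

By \eqref{eq:conformal}, the system \eqref{eq:system} reads
\begin{equation}\label{eq:hyp}
  w_{ss}-w_{yy}=Q,\qquad v_{ss}-v_{yy}+\tau^2v=Q .
\end{equation}
We introduce the abbreviations
\[
  p=w_s+vw_y,\qquad z=\tau\rho v=\tau^{1/2}cv .
\]

\begin{lemma}[Equations along null lines and rays]\label{lem:equations}
A smooth solution of \eqref{eq:hyp} satisfies
\begin{gather}
  p_s=w_{yy}+(vw_s)_y,\qquad p_y=w_{sy}+(vw_y)_y,
  \label{eq:conservation}\\
  (\partial_s\mp\partial_y)(p\pm w_y)=\partial_y\bigl(v(w_s\mp w_y)\bigr),
  \label{eq:transport}\\
  z_{\tau\tau}+z=\tau^{-1}\rho\,\bigl(v_{yy}-\tfrac14v+Q\bigr).
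  \label{eq:ode}
\end{gather}
\end{lemma}

\begin{proof}
The first identity in \eqref{eq:conservation} is the wave equation, because
\(Q=(vw_s)_y-(vw_y)_s\). The second follows from the definition of \(p\).
Their difference and sum give \eqref{eq:transport}. Since
\(\partial_\tau=\tau^{-1}\partial_s\), we have
\(z_\tau=\rho(v_s+\frac12v)\) and
\(z_{\tau\tau}=\tau^{-1}\rho(v_{ss}-\frac14v)\). Adding
\(z=\tau^{-1}\rho\,\tau^2v\) and using \eqref{eq:hyp} gives \eqref{eq:ode}.
\end{proof}

\section{Bootstrap estimates}\label{sec:bootstrap}

\subsection{Pointwise and energy norms}

The only quantity on which we make a bootstrap assumption is
\[
  P(s)=\|d^{1/2}Dw\|_\infty+\|z\|_\infty+\|\rho v_s\|_\infty+\|cv_y\|_\infty .
\]
For an integer \(m\ge1\), and when \(|v|\le\frac12\), we define the energy by
\begin{equation}\label{eq:energy}
\begin{split}
  E_m(s)^2=\sum_{j=0}^m\int_{\mathbb R}\Big[
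  &(\partial_y^jp)^2+(1-v^2)(\partial_y^jw_y)^2\\
  &+\rho^2\big(|\partial_y^jDv|^2+\tau^2(\partial_y^jv)^2\big)\Big]\,dy .
\end{split}
\end{equation}
Only \(m=3\) is needed for Theorem~\ref{thm:main}.

\subsection{Bootstrap assumption and energy bound}

Assume \eqref{eq:small} with \(\varepsilon>0\) small. By (L1), (L2) and Sobolev
embedding, the solution exists for \(2\le t\le3\), is supported in
\(|x|\le t-1\), and has derivatives of order at most four bounded by
\(C\varepsilon\). On this support \(\tau^2\ge2t-1\), so its part with
\(\tau\le2\) lies in \(t\le\frac52\).

The local solution, extended by zero, thus induces smooth data on the
hyperbola \(s=s_0:=\log2\). They are supported in \(|y|\le s_0\), and
\begin{equation}\label{eq:initial}
  P(s_0)+E_3(s_0)+\|w(s_0)\|_\infty\lesssim\varepsilon .
\end{equation}
By (L1), the system \eqref{eq:hyp} with these data has a maximal smooth
solution on \([s_0,s^*)\times\mathbb R\), supported in \(|y|\le s\).

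Let \(s_1<s^*\) and \(\varepsilon\le\frac14\). The bootstrap assumption is
\begin{equation}\label{eq:bootstrap}
  P(s)\le\sqrt\varepsilon\qquad\text{for }s_0\le s\le s_1 .
\end{equation}
The definition of \(P\), together with \(c,\tau\ge1\) and \(d\ge1\) on the
support, gives
\begin{equation}\label{eq:pointwise}
  |v_y|,\ |vv_s|,\ |Dw|,\ |\rho Dv|\le P,\qquad
  |v|,\ |Dw|/c\le P\tau^{-1/2}.
\end{equation}
In particular \(|v|\le\frac12\). We also have
\begin{equation}\label{eq:controls}
  \|Dw\|_{H^m}+\|\rho Dv\|_{H^m}+\|z\|_{H^m}+\tau^{1/2}\|v\|_{H^m}
  \lesssim E_m .
\end{equation}
For \(w_s=p-vw_y\) this uses \eqref{eq:moser} and \eqref{eq:pointwise}. The
other terms are bounded by \eqref{eq:energy} and \eqref{eq:weights}.

\begin{proposition}[Energy bound]\label{prop:energy}
Under \eqref{eq:bootstrap}, for each \(m\ge1\) there is a constant \(C_m\)
such that
\[
  E_m(s)\le E_m(s_0)\,\tau^{1/2+C_m\sqrt\varepsilon}
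  \qquad\text{on }[s_0,s_1].
\]
\end{proposition}

\begin{proof}
Fix \(0\le j\le m\).

\(\bullet\) \emph{Klein--Gordon part.}
Put \(V=\partial_y^jv\) and \(e=V_s^2+V_y^2+\tau^2V^2\). By \eqref{eq:hyp},
\[
  e_s=2(V_sV_y)_y+2\tau^2V^2+2V_s\,\partial_y^jQ .
\]
We have \((\rho^2)_s=-\rho^2\), \(|(\rho^2)_y|\le2\rho^2\) and
\(2\tau^2V^2+4|V_sV_y|\le2e\). Integration by parts therefore gives
\[
  \frac{d}{ds}\int\rho^2e\,dy
  \le\int\rho^2e\,dy+2\|\rho V_s\|_2\,\|\rho\,\partial_y^jQ\|_2 .
\]
Write \(\rho Q=w_s(\rho v_y)-w_y(\rho v_s)\). Then \eqref{eq:moser},
\eqref{eq:pointwise} and \eqref{eq:controls} give
\(\|\rho Q\|_{H^m}\lesssim PE_m\). So the last term above is \(O(PE_m^2)\).

\(\bullet\) \emph{Wave part.}
Put \(A=\partial_y^jp\) and \(B=\partial_y^jw_y\). Differentiating
\eqref{eq:conservation} gives
\[
  A_s=B_y+vB_s+R_1,\qquad B_s=A_y-vB_y-R_2,
\]
where \(R_1=[\partial_y^{j+1},v]w_s\) and \(R_2=[\partial_y^{j+1},v]w_y\).
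Substituting first for \(A_s\) and then for \(B_s\), we find
\begin{align*}
  \tfrac12\partial_s\big(A^2+(1-v^2)B^2\big)
  ={}&(1-v^2)(AB)_y+\tfrac12v(A^2)_y-\tfrac12v(1-v^2)(B^2)_y\\
  &-vv_sB^2+AR_1-\big(vA+(1-v^2)B\big)R_2 .
\end{align*}
Integrate in \(y\), by parts in the first three terms. Since
\(|v_y|+|vv_s|\le2P\), the result is
\(O\big(PE_m^2+(\|R_1\|_2+\|R_2\|_2)E_m\big)\).

Each \(R_i\) is a linear combination of products
\(\partial_y^kv_y\,\partial_y^lf\) with \(k+l=j\) and \(f\in\{w_s,w_y\}\).
Write \(v_y=c^{-1}(cv_y)\) and \(f=c\,(f/c)\), and apply \eqref{eq:weights} to
both factors. The outer powers of \(c\) cancel, so \eqref{eq:moser} yields
\begin{align*}
  \|R_i\|_2
  &\lesssim\|cv_y\|_\infty\|Dw/c\|_{H^m}+\|Dw/c\|_\infty\|cv_y\|_{H^m}\\
  &\lesssim P\cdot E_m+P\tau^{-1/2}\cdot\tau^{1/2}E_m .
\end{align*}
Here we used \eqref{eq:pointwise}, \eqref{eq:controls} and
\(cv_y=\tau^{1/2}\rho v_y\).

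\(\bullet\) \emph{Conclusion.}
Summing over \(j\) gives \(\frac{d}{ds}E_m^2\le(1+2C_mP)E_m^2\) for some
\(C_m\). The claim follows from \eqref{eq:bootstrap} and Gronwall's
inequality.
\end{proof}

\section{Bootstrap improvement and global existence}\label{sec:closure}

\begin{proposition}[Bootstrap improvement]\label{prop:improve}
There is an absolute constant \(K\) such that, for all sufficiently small
\(\varepsilon\), the assumption \eqref{eq:bootstrap} implies
\(P\le K\varepsilon\) on \([s_0,s_1]\). The smallness required of
\(\varepsilon\) does not depend on \(s_1\).
\end{proposition}

\begin{proof}
Take \(\varepsilon\) so small that \(C_3\sqrt\varepsilon\le\frac16\). By
Proposition~\ref{prop:energy} and \eqref{eq:initial},
\begin{equation}\label{eq:E3}
  E_3\lesssim\varepsilon\tau^{2/3}.
\end{equation}

\(\bullet\) \emph{Bounds for \(z\) and \(\rho v_s\).}
Apply Duhamel's formula to \eqref{eq:ode} at fixed \(y\). Since
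\(d\tau/\tau=ds\),
\[
  |z|+|z_\tau|\lesssim\varepsilon
  +\int_{s_0}^s\rho\,\big(|v|+|v_{yy}|+|Q|\big)\,ds' .
\]
By \eqref{eq:weights}, Sobolev embedding and \eqref{eq:E3},
\[
  \rho\,(|v|+|v_{yy}|)\lesssim\tau^{-1}\|z\|_{H^3}
  \lesssim\varepsilon\tau^{-1/3},
\]
which is integrable in \(s\). The quadratic term vanishes for \(s<|y|\) and
satisfies
\[
  \rho|Q|\le|Dw|\,|\rho Dv|\le P^2d^{-1/2}\le\varepsilon d^{-1/2}.
\]
Its integral is at most \(2\varepsilon\) by \eqref{eq:integrable}. Hence
\(|z|+|z_\tau|\lesssim\varepsilon\). As \(\rho v_s=z_\tau-z/(2\tau)\), also
\(|\rho v_s|\lesssim\varepsilon\).

\(\bullet\) \emph{Bound for \(cv_y\).}
The bound on \(z\), \eqref{eq:GN} and \eqref{eq:E3} give
\(|z_y|\lesssim\varepsilon\tau^{4/15}\). Therefore
\[
  |cv_y|=\tau^{-1/2}|z_y-z\tanh y|\lesssim\varepsilon .
\]

\(\bullet\) \emph{Bound for \(Dw\).}
The right side of \eqref{eq:transport} is \(\partial_y(t^{-1/2}F_\pm)\), where
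\[
  F_\pm=t^{1/2}v\,(w_s\mp w_y)=c^{-1/2}z\,(w_s\mp w_y).
\]
Since \(cd=\tau\), we have
\(\|F_\pm\|_\infty\lesssim P^2\tau^{-1/2}\le\varepsilon\tau^{-1/2}\). By
\eqref{eq:moser} and \eqref{eq:E3},
\(\|F_\pm\|_{H^3}\lesssim PE_3\lesssim\varepsilon\tau^{2/3}\). Now apply
\eqref{eq:GN}, noting that
\(-\frac35\cdot\frac12+\frac25\cdot\frac23=-\frac1{30}\) and
\(|\partial_yt|\le t\). We obtain
\[
  |(\partial_s\mp\partial_y)(p\pm w_y)|
  \lesssim\varepsilon\,t^{-1/2}\tau^{-1/30}.
\]
On \(s=s_0\) we have \(|p\pm w_y|\lesssim\varepsilon t^{-1/2}\), because
\(t\le\frac52\) on the support there.

Fix a point with Cartesian coordinates \((t,x)\), and follow the integral
curve of \(\partial_s\mp\partial_y\) from it back to \(s=s_0\). Each point
\((t',x')\) of this null line satisfies \(t'\pm x'=t\pm x\). Hence
\(t'\ge\frac12(t-|x|)\ge d/4\), where \(d\) is evaluated at the fixed point.
Integration along the line gives
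\[
  |p\pm w_y|\lesssim\varepsilon d^{-1/2}
  \Big(1+\int_{s_0}^\infty e^{-s'/30}\,ds'\Big)
  \lesssim\varepsilon d^{-1/2}.
\]
Taking both signs bounds \(p\) and \(w_y\), and hence \(w_s=p-vw_y\). So
\(d^{1/2}|Dw|\lesssim\varepsilon\), and all four terms of \(P\) are
\(O(\varepsilon)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decrease \(\varepsilon_0\) so that \(P(s_0)<\sqrt\varepsilon\) and
\(K\varepsilon<\sqrt\varepsilon\). The function \(P\) is continuous, and by
Proposition~\ref{prop:improve} it cannot reach \(\sqrt\varepsilon\). Thus
\(P\le K\varepsilon\) on \([s_0,s^*)\). Integrating
\(|w_s|\le K\varepsilon d^{-1/2}\) at fixed \(y\) and using
\eqref{eq:integrable} gives \(|w|\lesssim\varepsilon\). If \(s^*\) were
finite, then \(w,v,Dw,Dv\) would all be bounded, contrary to (L1). So
\(s^*=\infty\).

We now have the local solution on \(t\le3\), the solution just constructed on
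\(\tau\ge2\), and the zero solution on \(|x|\ge t-1\). These regions cover
\(t\ge2\), and the solutions agree on the overlaps by (L1). Together they form
a global smooth solution, which is unique by (L1).

For \(\tau\ge2\), the bound \(P\le K\varepsilon\) is the source of
\eqref{eq:extra}: it gives \(|Dw|\lesssim\varepsilon(t-|x|)^{-1/2}\) and
\(|v|=|z|\,\tau^{1/2}/t\lesssim\varepsilon\tau^{1/2}/t\). Since \(\tau\le t\),
\eqref{eq:main} follows as well. On the rest of the support
\(2\le t\le\frac52\) and \(t-|x|\ge1\), so both estimates follow from the
local bounds.
\end{proof}

This completes the proof of the theorem. For comparison with \cite{Zhao}, we
show that the uniform Sobolev bounds obtained there follow by interpolation.

\begin{corollary}[Sobolev bounds on hyperbolas]\label{cor:sobolev}
Let \(N\ge6\). Suppose that \eqref{eq:small} holds with
\(H^{N+2}\times H^{N+1}\) in place of \(H^5\times H^4\), and with
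\(\varepsilon\le\varepsilon_0(N)\). Then, for \(\tau\ge2\),
\[
  \|Dw\|_{H^{N-1}}+\tau^{1/2}\|v\|_{H^{N-1}}\lesssim\varepsilon .
\]
\end{corollary}

\begin{proof}
The arc \(s=s_0\), \(|y|\le s_0\) is compact and spacelike. So (L2) and the
usual energy inequality between \(t=2\) and this arc give
\(E_{N+1}(s_0)\lesssim\varepsilon\). Put \(\delta=1/(4N)\). For small
\(\varepsilon\), Proposition~\ref{prop:energy} gives
\(E_{N+1}\lesssim\varepsilon\tau^{1/2+\delta}\). Below we use
\(P\lesssim\varepsilon\) and the inequality
\(\|f\|_{H^k}\lesssim\|f\|_2^{1-k/m}\|f\|_{H^m}^{k/m}\).

\(\bullet\) \emph{Wave field.}
We have \(|vDw|\lesssim\varepsilon\tau^{-1}c^{-1/2}\), so
\(\|vDw\|_2\lesssim\varepsilon\tau^{-1}\). By \eqref{eq:moser},
\eqref{eq:pointwise} and \eqref{eq:controls},
\(\|vDw\|_{H^{N+1}}\lesssim\varepsilon\tau^\delta\). Interpolation gives
\(\|vDw\|_{H^N}\lesssim\varepsilon\tau^{-\delta}\). Integrating
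\eqref{eq:transport} in \(H^{N-1}\) and in \(H^N\), and using
\(w_s=p-vw_y\), we get
\[
  \|Dw\|_{H^{N-1}}\lesssim\varepsilon,\qquad
  \|Dw\|_{H^N}\lesssim\varepsilon\tau^\delta .
\]

\(\bullet\) \emph{Klein--Gordon field.}
The pointwise bounds and the support property give
\(\|Dw/c\|_2\lesssim\varepsilon\tau^{-1/2}\) and
\(\|\rho Dv\|_2\lesssim\varepsilon s^{1/2}\lesssim\varepsilon\tau^\delta\).
Interpolate the first with the \(H^N\) bound on \(Dw\), and the second with
the bound on \(E_{N+1}\). This yields
\[
  \|Dw/c\|_{H^{N-1}}\lesssim\varepsilon\tau^{-\delta},\qquad
  \|\rho Dv\|_{H^{N-1}}\lesssim\varepsilon\tau^{1/2-\delta}.
\]
Since \(\tau^{-1/2}Q=(w_s/c)(\rho v_y)-(w_y/c)(\rho v_s)\), the estimates
\eqref{eq:moser}, \eqref{eq:pointwise} and \eqref{eq:controls} now give
\[
  \tau^{-1/2}\big\|v_{yy}-\tfrac14v+Q\big\|_{H^{N-1}}
  \lesssim\tau^{-1}E_{N+1}+\varepsilon\tau^{-\delta}
  \lesssim\varepsilon\tau^{-\delta}.
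\]
Divide \eqref{eq:ode} by \(c\) and apply Duhamel's formula in \(H^{N-1}\) to
\(z/c=\tau^{1/2}v\). The source has norm
\(O(\varepsilon\tau^{-1-\delta})\), which is integrable in \(\tau\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Delort}
J.-M. Delort, \emph{Existence globale et comportement asymptotique pour
l'\'equation de Klein--Gordon quasi lin\'eaire \`a donn\'ees petites en
dimension 1}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 1--61.

\bibitem{Dong}
S. Dong, \emph{Global solution to the wave and Klein--Gordon system under null
condition in dimension two}, J. Funct. Anal. \textbf{281} (2021);
arXiv:2005.04767.

\bibitem{Georgiev}
V. Georgiev, \emph{Global solution of the system of wave and Klein--Gordon
equations}, Math. Z. \textbf{203} (1990), 683--698.

\bibitem{Hormander}
L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential
Equations}, Springer, 1997.

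\bibitem{Katayama}
S. Katayama, \emph{Global existence for coupled systems of nonlinear wave and
Klein--Gordon equations in three space dimensions}, Math. Z. \textbf{270}
(2012), 487--513.

\bibitem{KimSunagawa}
D. Kim and H. Sunagawa, \emph{Remarks on decay of small solutions to systems
of Klein--Gordon equations with dissipative nonlinearities}, Nonlinear Anal.
\textbf{97} (2014); arXiv:1307.7890.

\bibitem{Klainerman}
S. Klainerman, \emph{Global existence of small amplitude solutions to
nonlinear Klein--Gordon equations in four space-time dimensions}, Comm. Pure
Appl. Math. \textbf{38} (1985), 631--641.

\bibitem{LeFlochMa}
P. G. LeFloch and Y. Ma, \emph{The global nonlinear stability of Minkowski
space for self-gravitating massive fields. The wave-Klein--Gordon model},
Comm. Math. Phys. \textbf{346} (2016), 603--665.

\bibitem{LindbladSoffer}
H. Lindblad and A. Soffer, \emph{A remark on asymptotic completeness for the
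critical nonlinear Klein--Gordon equation}, Lett. Math. Phys. \textbf{73}
(2005), 249--258.

\bibitem{LYY}
G. K. Luli, S. Yang and P. Yu, \emph{On one-dimension semi-linear wave
equations with null conditions}, Adv. Math. \textbf{329} (2018), 174--188.

\bibitem{Ma}
Y. Ma, \emph{Global solutions of non-linear wave-Klein--Gordon system in one
space dimension}, arXiv:1808.06850.

\bibitem{Stingo}
A. Stingo, \emph{Global existence of small amplitude solutions for a model
quadratic quasi-linear coupled wave-Klein--Gordon system in two space
dimension, with mildly decaying Cauchy data}, arXiv:1810.10235.

\bibitem{Taylor}
M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations},
Springer, 1996.

\bibitem{Zhao}
J. Zhao, \emph{Global existence for a 1D wave--Klein--Gordon system with null
coupling}, arXiv:2611.41611.

\end{thebibliography}

\end{document}
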